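\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\row}{\mathtt{row}}
\newcommand{\col}{\mathtt{col}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ssat}{ssat}
\DeclareMathOperator{\spn}{span}

\title{\bf Bipartite saturation via Young domination:\\ a proof of the Moshkovitz--Shapira conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
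We determine the smallest number of edges in a $K_{s,t}$-saturated subgraph of $K_{m,n}$, with copies of $K_{s,t}$ allowed in both orientations, for all $s\le t\le m\le n$. For $m=n\ge t-1+\lfloor (t-s)/2\rfloor$ this number is $(s+t-2)n-\lfloor (s+t-2)^2/4\rfloor$, which proves a conjecture of Moshkovitz and Shapira. The case $m<n$ answers a question of Gan, Kor\'andi, and Sudakov.

Both results follow from an exact reduction of a family of saturation problems, indexed by Young diagrams, to the Young domination problem of Gravner, Krnc, Milani\v{c}, and Raymond. The reduction applies their row and column enhancements to a linear space of matrices in place of a set of sites. A related dimension count gives bounds, and some exact values, for partite hypergraphs.
\end{abstract}

\section{Introduction}\label{sec-intro}

\subsection{Motivation}

How few edges can a bipartite graph have if the addition of any missing edge between its two classes creates a new $K_{s,t}$? This question goes back to Erd\H{o}s, Hajnal, and Moon \cite{EHM}. It was answered in the 1960s by Wessel \cite{Wes} and Bollob\'as \cite{Bol} in the \emph{ordered} setting, where the side of size $s$ must lie in a prescribed class. When both orientations are allowed and each class has $n$ vertices, Moshkovitz and Shapira \cite[Conjecture~1]{MS} conjectured in 2012 that the answer is
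\begin{equation}\label{eq-MS}
(s+t-2)n-\left\lfloor \frac{(s+t-2)^2}{4}\right\rfloor
\end{equation}
for all sufficiently large $n$.

For $s=1$, the requirement is that every missing edge has an endpoint of degree at least $t-1$. This is an instance of \emph{Young domination}, introduced by Gravner, Krnc, Milani\v{c}, and Raymond \cite{GKMR}. We show that, after a change of basis that depends on the graph, the problem for general $s$ becomes an instance of Young domination as well.

\subsection{Saturation and Young domination of higher order}

Write $[n]=\{1,\ldots,n\}$ and $\bZ_+=\{0,1,2,\ldots\}$. Let $X$ and $Y$ be disjoint copies of $[m]$ and $[n]$. We identify a bipartite graph with classes $X$ and $Y$ with its edge set $G\subseteq X\times Y$, viewed as a set of sites in an array with $m$ rows and $n$ columns. For a nonempty set $S$ contained in one class, $N(S)$ denotes the set of \emph{common} neighbors of $S$ in $G$.

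A \emph{copy of $K_{(s,t)}$} is a set $S\times T\subseteq X\times Y$ with $|S|=s$ and $|T|=t$. Let $\cF$ be a family of such ordered complete bipartite graphs. We call $G$ \emph{$\cF$-semisaturated} if every site $z\notin G$ belongs to a copy of a member of $\cF$ contained in $G\cup\{z\}$. If, in addition, $G$ contains no copy of a member of $\cF$, then $G$ is \emph{$\cF$-saturated}. The smallest sizes of such graphs are denoted by $\ssat(m,n,\cF)$ and $\sat(m,n,\cF)$, so that $\ssat\le\sat$. We write $K_{s,t}$ for the family $\{K_{(s,t)},K_{(t,s)}\}$. The conjecture appears in the literature for both quantities, and we prove both versions.

We next recall the setting of \cite{GKMR}. A \emph{zero-set} is a downward-closed set $\cZ\subseteq\bZ_+^2$, that is, a possibly empty or infinite Young diagram. Two examples are
\[
R_{a,b}=\{(r,c)\in\bZ_+^2\colon r<a,\ c<b\},\qquad
T_k=\{(r,c)\in\bZ_+^2\colon r+c<k\}.
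\]
For $D\subseteq[m]\times[n]$, let $\row_i(D)$ and $\col_j(D)$ count the sites of $D$ in row $i$ and in column $j$. The set $D$ is \emph{$\cZ$-dominating} if $(\row_i(D),\col_j(D))\notin\cZ$ for every $(i,j)\notin D$. The smallest size of such a set is the \emph{Young domination number} $\gamma(\cZ,m,n)$.

The following notion contains both Young domination and $K_{s,t}$-semisaturation.

\begin{definition}\label{def-order}
Let $0\le p<m$ and $0\le q<n$. A \emph{witness} for a site $z\notin G$ is a set $S\times T\subseteq X\times Y$, with $|S|=p+1$ and $|T|=q+1$, such that $(S\times T)\setminus G=\{z\}$ and
\begin{equation}\label{eq-witness}
(|N(S)|-q,\ |N(T)|-p)\notin\cZ.
\end{equation}
The graph $G$ is \emph{$\cZ$-dominating of order $(p,q)$} if every site outside $G$ has a witness. The smallest size of such a graph is denoted by $\gamma_{p,q}(\cZ,m,n)$.
\end{definition}

Both entries in (\ref{eq-witness}) are nonnegative, as only one site of $S\times T$ is missing. Order $(0,0)$ is ordinary Young domination.

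\subsection{Main results}

Our principal result is the exact saturation number of $K_{s,t}$ in every complete bipartite host that has room for both orientations. (In other hosts the problem is ordered or trivial.)

\begin{theorem}\label{thm-main}
Let $1\le s\le t\le m\le n$. Then $\sat(m,n,K_{s,t})$ and $\ssat(m,n,K_{s,t})$ both equal
\begin{equation}\label{eq-main}
(t-1)m+(s-1)n-(s-1)(t-1)-\max_{0\le \ell\le m-t+1}\ell\,\bigl(t-s-(n-m)-\ell\bigr),
\end{equation}
where $\ell$ ranges over integers. In particular, for $m=n$ they equal (\ref{eq-MS}) if and only if
\[
n\ge t-1+\lfloor (t-s)/2\rfloor .
\]
\end{theorem}

Thus the conjecture holds, and we also obtain the exact range of $n$ in which its formula is valid. The maximum in (\ref{eq-main}) is the number of edges saved by allowing the second orientation; it vanishes once $n-m\ge t-s-1$.

For semisaturation, the two ordered graphs need not be mirror images of each other.

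\begin{theorem}\label{thm-pair}
Let $1\le s_1<s_2\le m$ and $1\le t_2<t_1\le n$. Put $a=t_1-t_2$, $b=s_2-s_1$, $m'=m-s_1+1$, and $n'=n-t_2+1$. Then
\[
\ssat\bigl(m,n,\{K_{(s_1,t_1)},K_{(s_2,t_2)}\}\bigr)
=mn-m'n'+\min_{\substack{b\le x\le m'\\ a\le y\le n'}}\bigl((m'-x)(n'-y)+\max(ax,by)\bigr).
\]
\end{theorem}

Both theorems come from the next one, which holds for every Young diagram. It says that it is optimal to fill $p$ rows and $q$ columns completely, and to place a smallest Young dominating set in the rest of the array.

\begin{theorem}\label{thm-reduction}
For every zero-set $\cZ$ and all $0\le p<m$, $0\le q<n$,
\[
\gamma_{p,q}(\cZ,m,n)=mn-(m-p)(n-q)+\gamma(\cZ,m-p,n-q).
\]
\end{theorem}

Part of the argument survives for $d$-partite $d$-uniform hypergraphs, which we view as subsets of $[n]^d$. An \emph{$(s,t)$-box} is a product of $d$ subsets of $[n]$, one of size $t$, in any position, and the others of size $s$. Define $\sat_d(n,s,t)$ and $\ssat_d(n,s,t)$ as before, with $(s,t)$-boxes in the role of copies.

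\begin{theorem}\label{thm-hyper}
Let $d\ge2$ and $1\le s<t\le n$, and put $k=t-s$ and $M=n-s+1$. Then
\begin{equation}\label{eq-hyper}
\sat_d(n,s,t)\ge\ssat_d(n,s,t)\ge n^d-M^d+\frac{kM^d}{k+d(M-k)}.
\end{equation}
Both inequalities are equalities if $M=kQ$ and $d=1+Q+\cdots+Q^e$ for a prime power $Q$ and an integer $e\ge1$. Moreover, if $2k$ divides $M$, then $\sat_3(n,s,t)\le n^3-M^3+kM^2/2$.
\end{theorem}

For $d=3$, the ordered saturation number is $n^3-M^3+kM^2$ \cite{Alo}. Hence, in contrast to graphs, the ordered and unordered problems differ already in the leading term. Theorem~\ref{thm-hyper} does not determine that term; see Section~\ref{sec-open}.

\subsection{Related work}

The theorem of Wessel and Bollob\'as states that $\sat(m,n,\{K_{(s,t)}\})=mn-(m-s+1)(n-t+1)$. It corresponds to $\cZ=\emptyset$ in Theorem~\ref{thm-reduction}, and Alon \cite{Alo} extended it to hypergraphs. See \cite{CFFS} for a survey of saturation.

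Moshkovitz and Shapira \cite{MS} constructed graphs whose size is (\ref{eq-MS}) and verified their conjecture for $s=1$. Gan, Kor\'andi, and Sudakov \cite{GKS} proved the lower bound $(s+t-2)n-(s+t-2)^2$ and settled the case $K_{2,3}$. They also raised the problem of the exact value for $m\ne n$, predicting that a modification of the balanced construction is optimal, and asked about hypergraphs. Chakraborti, Chen, and Hasabnis \cite{CCH} proved the conjecture for $t=s+1$ and for $K_{2,4}$. For general $s<t$ and large $n$, they obtained
\[
\sat(n,n,K_{s,t})\ge (s+t-2)n-(t-1)(t-2)-\lfloor (s-1)^2/4\rfloor,
\]
which is the best earlier bound we know of. The proofs in \cite{GKS,CCH} count edges around a small dense subgraph.

Linear algebra is a standard tool for \emph{weak} saturation, in which added edges may be used to add further ones \cite{Alo,Kal,BBMR,Ter}. The space that we attach to a graph is its space of stresses in the bipartite rigidity theory of Kalai, Nevo, and Novik \cite{KNN}, which builds on \cite{Kal}. The usual rank argument cannot give (\ref{eq-MS}) by itself, because it also bounds the weak saturation number, and the latter is only $n^2-(n-s+1)^2+(t-s)^2$ \cite{MS}.

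\subsection{Outline of the method and of the paper}

The idea we take from \cite[Sections 2 and 6]{GKMR} is to retain from a dominating set only two nonincreasing vectors of row and column counts, called \emph{enhancements} (see also \cite{GSS,GPS}). These vectors determine a Young diagram of sites that are dominated for free, and every site outside the diagram has to be paid for. In our problem the relevant counts belong to \emph{sets} of rows and columns, which may overlap in complicated ways. We represent each such set by a vector and choose bases greedily from these vectors. In the new coordinates the counts belong to single rows and columns, at the price of replacing the graph by a linear space. We then show that a linear space can do no better than a set of sites. Our upper bounds adapt the construction from \cite{MS}.

Section~\ref{sec-prelim} contains the standard linear algebra. Section~\ref{sec-linear} introduces Young domination for linear spaces, and Section~\ref{sec-reduction} proves Theorem~\ref{thm-reduction}. Theorems~\ref{thm-main} and~\ref{thm-pair} are deduced in Section~\ref{sec-exact}, and Theorem~\ref{thm-hyper} is proved in Section~\ref{sec-hyper}.

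\section{Preliminaries}\label{sec-prelim}

For $0\le p<m$, let
\[
U(m,p)=\Bigl\{u\in\bR^{[m]}\colon \sum_{x=1}^m x^h u(x)=0\text{ for all integers }0\le h<p\Bigr\}.
\]
If $U$ is such a space and $S\subseteq[m]$, then $U_S$ denotes the subspace of vectors in $U$ that vanish outside $S$.

\begin{lemma}\label{lemma-vandermonde}
Let $U=U(m,p)$. Then $\dim U_S=\max(|S|-p,0)$ for every $S\subseteq[m]$; in particular, $\dim U=m-p$. If $|S|=p+1$, then $U_S$ is spanned by a vector $u_S$ whose support is exactly $S$. The vectors $u_S$ span $U$.
\end{lemma}

\begin{proof}
Any $p$ or fewer columns of the $p\times m$ Vandermonde matrix $(x^h)$ are linearly independent, which gives the dimension formula. It follows that every nonzero vector in $U$ has at least $p+1$ nonzero entries, which gives the second claim. Finally, the $m-p$ vectors $u_{[p]\cup\{x\}}$, $p<x\le m$, are linearly independent, as exactly one of them is nonzero at each $x>p$.
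\end{proof}

Let $U^i=U(m_i,p_i)$ for $i\in[d]$. We regard elements of $W=U^1\otimes\cdots\otimes U^d$ as functions on $\Omega=[m_1]\times\cdots\times[m_d]$, with
\[
(u^1\otimes\cdots\otimes u^d)(x_1,\ldots,x_d)=u^1(x_1)\cdots u^d(x_d).
\]
For $G\subseteq\Omega$, define
\[
\cK(G)=\{w\in W\colon w\text{ vanishes outside }G\}.
\]
The next lemma is a form of the usual algebraic proof of the ordered bound (cf.~\cite{Alo,BBMR}). Until Section~\ref{sec-hyper}, we need it only for $d=2$.

\begin{lemma}\label{lemma-dimension}
Suppose that for every $z\in\Omega\setminus G$ we are given sets $S_z^i\subseteq[m_i]$ of size $p_i+1$ with $(S_z^1\times\cdots\times S_z^d)\setminus G=\{z\}$. Let $w_z=u_{S_z^1}\otimes\cdots\otimes u_{S_z^d}$. Then
\begin{equation}\label{eq-decomposition}
W=\cK(G)+\spn\{w_z\colon z\in\Omega\setminus G\}
\end{equation}
and
\begin{equation}\label{eq-dimension}
|G|=\prod_{i=1}^d m_i-\prod_{i=1}^d(m_i-p_i)+\dim\cK(G).
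\end{equation}
\end{lemma}

\begin{proof}
The restriction map $W\to\bR^{\Omega\setminus G}$ has kernel $\cK(G)$. By Lemma~\ref{lemma-vandermonde}, it sends $w_z$ to a nonzero multiple of the indicator of $z$. Therefore it maps the span of the $w_z$ onto $\bR^{\Omega\setminus G}$. This gives (\ref{eq-decomposition}), and also $\dim W=\dim\cK(G)+|\Omega|-|G|$, which is (\ref{eq-dimension}).
\end{proof}

\section{Young domination for linear spaces}\label{sec-linear}

Fix a zero-set $\cZ$. Given enhancements $\vec r\in\bZ_+^m$ and $\vec c\in\bZ_+^n$, let
\[
\cY=\cY(\vec r,\vec c)=\{(i,j)\in[m]\times[n]\colon (r_i,c_j)\notin\cZ\}.
\]
In the terminology of \cite{GKMR}, this is the set that the enhanced dynamics occupies in one step from the empty set. It is a Young diagram when $\vec r$ and $\vec c$ are nonincreasing.

\begin{definition}\label{def-linear}
A linear space $\cK$ of real $m\times n$ matrices is \emph{$\cZ$-dominating} if there are enhancements $\vec r$ and $\vec c$ such that:
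\begin{itemize}
\item[(L1)] for each $i$, the matrices in $\cK$ that vanish outside row $i$ form a space of dimension at least~$r_i$;
\item[(L2)] for each $j$, the matrices in $\cK$ that vanish outside column $j$ form a space of dimension at least~$c_j$;
\item[(L3)] every $m\times n$ matrix agrees with some matrix in $\cK$ at all sites outside $\cY(\vec r,\vec c)$.
\end{itemize}
\end{definition}

If $D$ is a $\cZ$-dominating set, then the matrices that vanish outside $D$ form a $\cZ$-dominating space of dimension $|D|$, with the row and column counts of $D$ as enhancements. The next lemma is the converse.

\begin{lemma}\label{lemma-rounding}
Every $\cZ$-dominating space $\cK$ of $m\times n$ matrices satisfies $\dim\cK\ge\gamma(\cZ,m,n)$.
\end{lemma}

\begin{proof}
Let $f_{ij}$ be the linear functional on $\cK$ that returns the entry at $(i,j)$. These functionals span the dual space $\cK^*$. By (L3), those with $(i,j)\notin\cY$ are linearly independent, so we can extend them to a basis $\{f_{ij}\colon (i,j)\in D\}$ of $\cK^*$. Then $|D|=\dim\cK$, every site outside $\cY$ belongs to $D$, and the restriction map $\cK\to\bR^D$ is injective.

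This map sends the space in (L1) into the space of vectors supported on the sites of $D$ in row $i$. By injectivity, $\row_i(D)\ge r_i$. In the same way, (L2) gives $\col_j(D)\ge c_j$.

Now let $(i,j)\notin D$. Then $(i,j)\in\cY$, that is, $(r_i,c_j)\notin\cZ$. As $\cZ$ is downward closed, $(\row_i(D),\col_j(D))\notin\cZ$. Hence $D$ is $\cZ$-dominating.
\end{proof}

\section{A reduction to Young domination}\label{sec-reduction}

In this section we fix $\cZ$, $0\le p<m$, and $0\le q<n$, and write $m'=m-p$ and $n'=n-q$. Let $U=U(m,p)$ and $V=U(n,q)$. The vectors provided by Lemma~\ref{lemma-vandermonde} are denoted by $u_S\in U$ and $v_T\in V$, and $\cK(G)$ is taken inside $W=U\otimes V$.

\begin{lemma}\label{lemma-basis}
If $G\subseteq X\times Y$ is $\cZ$-dominating of order $(p,q)$, then $\cK(G)$ is isomorphic to a $\cZ$-dominating space of $m'\times n'$ matrices.
\end{lemma}

\begin{proof}
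\emph{Step 1: the bases and the enhancements.}
For $S\subseteq X$ of size $p+1$ and $T\subseteq Y$ of size $q+1$, let
\[
r(S)=\max(|N(S)|-q,0),\qquad c(T)=\max(|N(T)|-p,0).
\]
Go through all $(p+1)$-subsets of $X$ in order of nonincreasing $r(S)$, and keep $S$ whenever $u_S$ is not in the span of the vectors of the sets kept earlier. By Lemma~\ref{lemma-vandermonde}, we keep $m'$ sets $S_1,\ldots,S_{m'}$, and the vectors $u_i=u_{S_i}$ form a basis of $U$. Put $r_i=r(S_i)$. By construction,
\begin{equation}\label{eq-greedy-u}
u_S\in\spn\{u_i\colon r_i\ge r(S)\}\quad\text{for every $S\subseteq X$ of size $p+1$.}
\end{equation}
The same procedure on $Y$ yields sets $T_1,\ldots,T_{n'}$, a basis $v_j=v_{T_j}$ of $V$, and numbers $c_j=c(T_j)$ such that
\begin{equation}\label{eq-greedy-v}
v_T\in\spn\{v_j\colon c_j\ge c(T)\}\quad\text{for every $T\subseteq Y$ of size $q+1$.}
\end{equation}
Every $w\in W$ has a unique expansion $w=\sum_{i,j}\widehat w_{ij}\,u_i\otimes v_j$, and $w\mapsto\widehat w$ is an isomorphism from $W$ onto the space of all $m'\times n'$ matrices. Let $\cK$ be the image of $\cK(G)$. We verify Definition~\ref{def-linear} for $\cK$, with $\vec r=(r_1,\ldots,r_{m'})$ and $\vec c=(c_1,\ldots,c_{n'})$.

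\smallskip\noindent
\emph{Step 2: rows and columns.}
Fix $i$ and let $v\in V_{N(S_i)}$. The function $u_i\otimes v$ vanishes outside $S_i\times N(S_i)$, which is a subset of $G$. Hence $u_i\otimes v\in\cK(G)$, and its coefficient matrix vanishes outside row $i$. By Lemma~\ref{lemma-vandermonde}, $\dim V_{N(S_i)}=r_i$, so (L1) holds. Likewise, the functions $u\otimes v_j$ with $u\in U_{N(T_j)}$ establish (L2).

\smallskip\noindent
\emph{Step 3: sites outside the diagram.}
For each $z\notin G$, choose a witness $S\times T$ and let $w_z=u_S\otimes v_T$. By (\ref{eq-witness}), $(r(S),c(T))\notin\cZ$. If the entry of $\widehat w_z$ at $(i,j)$ is nonzero, then (\ref{eq-greedy-u}) and (\ref{eq-greedy-v}) imply that $r_i\ge r(S)$ and $c_j\ge c(T)$, and so $(r_i,c_j)\notin\cZ$. Thus every $\widehat w_z$ vanishes outside $\cY(\vec r,\vec c)$. By (\ref{eq-decomposition}), every $m'\times n'$ matrix is the sum of a matrix in $\cK$ and a linear combination of the matrices $\widehat w_z$. This proves (L3).
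\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reduction}]
Let $G$ be $\cZ$-dominating of order $(p,q)$. By (\ref{eq-dimension}) and Lemmas~\ref{lemma-basis} and~\ref{lemma-rounding},
\[
|G|=mn-m'n'+\dim\cK(G)\ge mn-m'n'+\gamma(\cZ,m',n').
\]

For the reverse inequality, let $D\subseteq[m']\times[n']$ be $\cZ$-dominating, and define
\begin{equation}\label{eq-cone}
G_D=\{(x,y)\in X\times Y\colon x\le p\text{ or }y\le q\}\cup\{(p+i,q+j)\colon (i,j)\in D\}.
\end{equation}
Then $|G_D|=mn-m'n'+|D|$. A site outside $G_D$ has the form $z=(p+i,q+j)$ with $(i,j)\notin D$. Take $S=[p]\cup\{p+i\}$ and $T=[q]\cup\{q+j\}$. Then $z$ is the only site of $S\times T$ outside $G_D$, while $|N(S)|=q+\row_i(D)$ and $|N(T)|=p+\col_j(D)$. Therefore $S\times T$ is a witness for $z$.
\end{proof}

\section{Exact results for bipartite saturation}\label{sec-exact}

We first identify the zero-set that describes a pair of ordered complete bipartite graphs.

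\begin{lemma}\label{lemma-translate}
Let $1\le s_1\le s_2\le m$ and $1\le t_2\le t_1\le n$, and put $a=t_1-t_2$ and $b=s_2-s_1$. Then $G$ is $\{K_{(s_1,t_1)},K_{(s_2,t_2)}\}$-semisaturated if and only if it is $R_{a,b}$-dominating of order $(s_1-1,t_2-1)$.
\end{lemma}

\begin{proof}
For these parameters, a witness has $|S|=s_1$ and $|T|=t_2$, and (\ref{eq-witness}) says that
\[
|N(S)|\ge t_1-1\quad\text{or}\quad |N(T)|\ge s_2-1.
\]
Let $z=(x,y)\notin G$, and suppose that $z$ belongs to a copy $S\times T'$ of $K_{(s_1,t_1)}$ in $G\cup\{z\}$. Then $N(S)\supseteq T'\setminus\{y\}$, so $S\times T$ is a witness for any $T\subseteq T'$ of size $t_2$ that contains $y$. Conversely, let $S\times T$ be a witness for $z$ with $|N(S)|\ge t_1-1$. As $y\notin N(S)$, the set $S\times(N(S)\cup\{y\})\subseteq G\cup\{z\}$ contains a copy of $K_{(s_1,t_1)}$ through $z$. The same argument with the two classes exchanged matches copies of $K_{(s_2,t_2)}$ with witnesses satisfying $|N(T)|\ge s_2-1$.
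\end{proof}

The value in the next lemma can be read off from \cite[Theorem 1.2]{GKMR}, and for large $m=n$ it appears in \cite{MS}. We include the short count, as we also need an optimal set with small row and column counts.

\begin{lemma}\label{lemma-square}
If $0\le k\le m\le n$, then
\[
\gamma(R_{k,k},m,n)=km-\max_{0\le\ell\le m-k}\ell\,\bigl(k-(n-m)-\ell\bigr).
\]
This value is attained by a set with at most $k$ sites in every row and every column.
\end{lemma}

\begin{proof}
Let $\varphi(h)=(m-h)(n-h)+kh$. As $\varphi(m-\ell)=km-\ell(k-(n-m)-\ell)$, the claimed value is $\min_{k\le h\le m}\varphi(h)$.

Let $D$ be $R_{k,k}$-dominating. Call a row or a column \emph{heavy} if it contains at least $k$ sites of $D$, and \emph{light} otherwise. Suppose that there are $x$ heavy rows and $y$ heavy columns, and let $h=\max(x,y)$. All $(m-x)(n-y)$ sites that lie in a light row and a light column belong to $D$. Adding either the sites in heavy rows or those in heavy columns, we get
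\[
|D|\ge (m-x)(n-y)+kh.
\]
If $h\ge m$, this gives $|D|\ge km=\varphi(m)$. If $k\le h<m$, it gives $|D|\ge\varphi(h)$. If $h<k$, we use instead that the heavy rows and columns together contain at least $kx+ky-xy$ sites of $D$, so that
\[
|D|\ge mn-(n-k)x-(m-k)y\ge mn-(n-k)k-(m-k)k=\varphi(k).
\]

For the construction, let $\ell$ be the smallest maximizer and let $h=m-\ell$, so that $h\ge k$. Fill the block formed by the first $m-h$ rows and the first $n-h$ columns. In the $h\times h$ block formed by the remaining rows and columns, fill $k$ cyclic diagonals. The resulting set has $\varphi(h)$ sites. Every other site lies in one of the last $h$ rows or one of the last $h$ columns, and each of these contains exactly $k$ sites of the set. Hence the set is $R_{k,k}$-dominating.

If $\ell=0$, the first block is empty. If $\ell>0$, then the maximum is positive, so the sides of the first block satisfy $\ell\le n-m+\ell<k$. In both cases all row and column counts are at most~$k$.
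\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $k=t-s$, $p=q=s-1$, $m'=m-s+1$, and $n'=n-s+1$. Note that $m'-k=m-t+1\ge1$. By Lemma~\ref{lemma-translate}, Theorem~\ref{thm-reduction}, and Lemma~\ref{lemma-square},
\begin{align*}
\ssat(m,n,K_{s,t})&=mn-m'n'+\gamma(R_{k,k},m',n')\\
&=mn-m'(n'-k)-\max_{0\le\ell\le m-t+1}\ell\,\bigl(k-(n-m)-\ell\bigr).
\end{align*}
This equals (\ref{eq-main}), because $m'(n'-k)=(m-s+1)(n-t+1)$.

Now take the optimal set $D\subseteq[m']\times[n']$ from Lemma~\ref{lemma-square}, and the graph $G_D$ from (\ref{eq-cone}); see Figure~\ref{fig-example}. This graph is $K_{s,t}$-semisaturated and its size is (\ref{eq-main}). In each class, all vertices except the first $s-1$ have degree at most $s-1+k=t-1$. A copy of $K_{s,t}$, in either orientation, requires $s$ vertices of degree at least $t$ in one class. Hence $G_D$ is $K_{s,t}$-saturated, and $\sat(m,n,K_{s,t})$ equals (\ref{eq-main}) as well.

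Finally, let $m=n$. The function $\ell(k-\ell)$ is strictly increasing for $0\le\ell\le\lfloor k/2\rfloor$, and at $\ell=\lfloor k/2\rfloor$ it attains its maximum $\lfloor k^2/4\rfloor$ over the integers. Since
\[
(s-1)(t-1)+\lfloor k^2/4\rfloor=\lfloor (s+t-2)^2/4\rfloor,
\]
the expression (\ref{eq-main}) is always at least (\ref{eq-MS}), with equality exactly when $n-t+1\ge\lfloor k/2\rfloor$.
\end{proof}

\begin{figure}[ht]
\[
\left[\begin{array}{c|c|ccc}
1&1&1&1&1\\ \hline
1&1&0&0&0\\ \hline
1&0&1&1&0\\
1&0&0&1&1\\
1&0&1&0&1
\end{array}\right]
\]
\caption{A smallest $K_{2,4}$-saturated subgraph of $K_{5,5}$, with $16$ edges. Deleting the first row and the first column leaves the $R_{2,2}$-dominating set from Lemma~\ref{lemma-square}, with $\ell=1$ and $h=3$.}
\label{fig-example}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm-pair}]
By Lemma~\ref{lemma-translate} and Theorem~\ref{thm-reduction}, the semisaturation number equals $mn-m'n'+\gamma(R_{a,b},m',n')$. By \cite[Theorem 1.2]{GKMR},
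\[
\gamma(R_{a,b},m',n')=\min_{\substack{b\le x\le m'\\ a\le y\le n'}}\bigl((m'-x)(n'-y)+\max(ax,by)\bigr)
\]
whenever $1\le a\le n'$ and $1\le b\le m'$, and these conditions hold under our assumptions.
\end{proof}

We record two further consequences. The first uses a zero-set that is not a rectangle. Say that a vertex \emph{extends} a complete bipartite subgraph if it lies outside the subgraph and is adjacent to all of its vertices in the opposite class.

\begin{corollary}
Let $1\le s<n$, let $M=n-s+1$, and let $k$ be even with $2\le k\le 2M-2$. Consider the subgraphs of $K_{n,n}$ in which the addition of any missing edge creates a new $K_{s,s}$ that is extended by at least $k$ vertices. Their minimum size is $n^2-M^2+kM/2$.
\end{corollary}

\begin{proof}
A new copy $S\times T$ is extended by exactly $(|N(S)|-s+1)+(|N(T)|-s+1)$ vertices. So the graphs in question are the $T_k$-dominating graphs of order $(s-1,s-1)$. By \cite[Theorem 1.3]{GKMR}, $\gamma(T_k,M,M)=kM/2$ for even $k$ in the stated range, and Theorem~\ref{thm-reduction} applies.
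\end{proof}

The second is an inequality for set pairs, whose skew counterpart is in \cite{MS}.

\begin{corollary}
Let $0\le\alpha\le\beta$ be integers. Suppose that $x_i\in X$, $y_i\in Y$, and $B_i\subseteq X\cup Y$, $i\in[h]$, are such that $B_i\cap\{x_j,y_j\}=\emptyset$ if and only if $i=j$. Suppose also that each $B_i$ has at most $\alpha$ elements in one of the classes, which may depend on $i$, and at most $\beta$ in the other. Then $h\le\lfloor(\alpha+\beta+2)^2/4\rfloor$.
\end{corollary}

\begin{proof}
By adding unused vertices, we may assume that $|X|=|Y|=n>\beta$. The $h$ sites $(x_i,y_i)$ are distinct; let $G$ consist of all other sites. The only site of $(X\setminus B_i)\times(Y\setminus B_i)$ outside $G$ is $(x_i,y_i)$. Hence $G$ is $K_{s,t}$-semisaturated for $s=n-\beta$ and $t=n-\alpha$. As we saw in the proof of Theorem~\ref{thm-main}, $|G|=n^2-h$ is then at least (\ref{eq-MS}), which rearranges to the claim.
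\end{proof}

\section{A bound for partite hypergraphs}\label{sec-hyper}

Throughout this section, $1\le s<t\le n$, $k=t-s$, and $M=n-s+1$. We start with the lower bound, which resembles the sphere-covering bound for codes.

\begin{proof}[Proof of (\ref{eq-hyper})]
Let $G\subseteq[n]^d$ be semisaturated, let $U=U(n,s-1)$, and consider $\cK=\cK(G)$ inside $W=U^{\otimes d}$. For each $z\notin G$, fix an $(s,t)$-box in $G\cup\{z\}$ that contains $z$. Let $i(z)$ be the position of its long side $B_z$. Shrinking $B_z$ to an $s$-set that contains $z_{i(z)}$ gives a box to which Lemma~\ref{lemma-dimension} applies. Let $w_z$ be as in that lemma, and let $w_z'\in U^{\otimes(d-1)}$ be the same product with the factor in position $i(z)$ omitted.

Fix $i\in[d]$. Let $L_i=\spn\{w_z'\colon i(z)=i\}$ and $\lambda_i=\dim L_i$. Let $E_i=L_i\otimes U\subseteq W$, with the factor $U$ placed in position $i$, so that $\dim E_i=M\lambda_i$. If $i(z)=i$, then the space
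\[
w_z'\otimes U_{B_z\setminus\{z_i\}}
\]
is contained in $E_i\cap\cK$, and by Lemma~\ref{lemma-vandermonde} its dimension is $(t-1)-(s-1)=k$. When $w_z'$ runs over a basis of $L_i$, the sum of these spaces is direct. Hence $\dim(E_i\cap\cK)\ge k\lambda_i$. In particular, $\lambda_i\le\dim\cK/k$, and the image of $E_i$ in $W/\cK$ has dimension at most $(M-k)\lambda_i$.

As $w_z\in E_{i(z)}$, (\ref{eq-decomposition}) gives $W=\cK+E_1+\cdots+E_d$. Therefore
\[
M^d\le\dim\cK+(M-k)\sum_{i=1}^d\lambda_i\le\frac{k+d(M-k)}{k}\,\dim\cK,
\]
and (\ref{eq-hyper}) follows from (\ref{eq-dimension}).
\end{proof}

Two words in $[Q]^d$ are \emph{adjacent} if they differ in exactly one position.

\begin{lemma}\label{lemma-code}
Let $M=kQ$. Suppose that no two words of $C\subseteq[Q]^d$ are adjacent, and that every word outside $C$ is adjacent to a word of $C$. Then $\sat_d(n,s,t)\le n^d-M^d+k^d|C|$.
\end{lemma}

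\begin{proof}
Partition $[n]\setminus[s-1]$ into sets $I_1,\ldots,I_Q$ of size $k$, and let $D$ be the union of the sets $I_{j_1}\times\cdots\times I_{j_d}$ over $(j_1,\ldots,j_d)\in C$. Let $G$ consist of $D$ and all sites with some coordinate in $[s-1]$. Then $G$ has the stated size.

If $z\notin G$, then for some $i$ the line through $z$ in direction $i$ contains $k$ sites of $D$. Their $i$th coordinates, together with $[s-1]\cup\{z_i\}$, form a set of size $t$. With the sides $[s-1]\cup\{z_j\}$ in the positions $j\ne i$, we obtain an $(s,t)$-box in $G\cup\{z\}$ that contains $z$.

On the other hand, every $(s,t)$-box contains $k+1$ sites on an axis-parallel line that have no coordinate in $[s-1]$. No such line contains more than $k$ sites of $D$, so $G$ contains no $(s,t)$-box.
\end{proof}

\begin{proof}[Proof of the remaining claims in Theorem~\ref{thm-hyper}]
If $Q$ is a prime power and $d=1+Q+\cdots+Q^e$, then the Hamming code \cite{MWS} is a set $C\subseteq[Q]^d$ such that every word is equal or adjacent to exactly one word of $C$. Thus $|C|=Q^d/(1+d(Q-1))$, and the bound in Lemma~\ref{lemma-code} matches (\ref{eq-hyper}).

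For $d=3$ and even $Q$, we use a classical rook covering \cite{KS}. Split $[Q]$ into two halves, identify each with the integers modulo $Q/2$, and let $C$ consist of the triples that lie within one half and sum to zero. No two of these are adjacent. Every word has two entries in the same half, and so is equal or adjacent to a word of $C$. As $|C|=Q^2/2$, we have $k^3|C|=kM^2/2$, and Lemma~\ref{lemma-code} finishes the proof.
\end{proof}

\section{Open problems and further directions}\label{sec-open}

\begin{enumerate}
\item Theorem~\ref{thm-pair} treats two ordered complete bipartite graphs, and Lemma~\ref{lemma-translate} has no obvious analogue for three or more. As (\ref{eq-MS}) depends on $s$ and $t$ only through their sum, the following is a natural test case.
\begin{quote}
If $\cF$ consists of all $K_{(s,t)}$ with $s+t=v$, is it true that $\ssat(n,n,\cF)=(v-2)n-\lfloor(v-2)^2/4\rfloor$ for large $n$?
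\end{quote}

\item One can iterate the rule in Definition~\ref{def-order}, adding in each round all sites that have a witness, and require that the array be full after $L$ rounds. This corresponds to the latency parameter of \cite{GKMR}. Our greedy bases would then change from round to round.
\begin{quote}
Does Theorem~\ref{thm-reduction} hold for every latency $L$?
\end{quote}

\item When $2(t-s)$ divides $n-s+1$, Theorem~\ref{thm-hyper} places $\sat_3(n,s,t)/n^2$ between $3(s-1)+(t-s)/3$ and $3(s-1)+(t-s)/2$, up to $o(1)$. Thus the question from \cite{GKS} on the asymptotics for hypergraphs remains open.
\begin{quote}
For $2\le s<t$, does $\sat_3(n,s,t)/n^2$ converge, and to what limit?
\end{quote}

\item The extremal graphs in Theorem~\ref{thm-main} need not be of the form (\ref{eq-cone}) \cite{GKS}. For $t=s+1$ and large $m=n$, they are classified in \cite{CCH}.
\begin{quote}
Describe all extremal graphs when $t\ge s+2$.
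\end{quote}
\end{enumerate}

\end{document}
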